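\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\T}{\mathscr T}
\newcommand{\C}{\mathscr C}
\newcommand{\cP}{\mathcal P}
\newcommand{\un}{\mathbf 1}
\newcommand{\pur}{\mathfrak p}
\newcommand{\TN}{\operatorname{TN}^{\times}}
\newcommand{\Dinj}{\Delta^{\mathrm{inj}}}

\title{Punctured tubular neighborhoods from a cube of idempotents}
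\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dubouloz, D\'eglise and {\O}stv{\ae}r that computes the punctured tubular neighborhood of a closed subscheme with h-smooth crossings from the intersections of its branches. The branches define idempotent objects over the ambient scheme, and their tensor product is a cube. Tensoring with this cube gives the resolution by Gysin maps, and mapping out of it gives the resolution by direct images. The proof uses no descent theorem, no reduction to points, and no coherent functoriality in the scheme. It is valid in every motivic $\infty$-category over a quasi-compact quasi-separated base, and it yields the formula for the stable homotopy type at infinity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

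The link of a singularity and the end of an open variety can both be seen as the boundary of a tubular neighborhood of a divisor. If the divisor has normal crossings, this boundary is governed by the branches, their intersections and their normal bundles. For curves on a complex surface, this is Mumford's plumbing \cite{Mum}. Motivic counterparts appear in the work of Wildeshaus \cite{Wil} and Levine \cite{Lev}. Dubouloz, D\'eglise and {\O}stv{\ae}r \cite{DDO} use the six operations to define the \emph{punctured tubular neighborhood} of a closed subscheme $Z$ of a separated $S$-scheme $X$ by a fiber sequence
\[
\TN_S(X,Z)\longrightarrow \Pi_S(Z)\longrightarrow \Pi_S(X/X-Z).
\]
For $X$ proper over $S$, it is the stable homotopy type at infinity of $X-Z$. For $X$ and $Z$ smooth, the second map is the Euler class of the normal bundle.

Their main computation, \cite[Theorem 4.2.1]{DDO}, concerns a union $Z=\bigcup_{i\in I}Z_i$. Suppose that $X$ near $Z$, and all the reduced intersections $Z_J$ of the branches, are homotopically smooth over $S$. Let $N_J$ be the normal bundle of $Z_J$ in $X$. Then $\TN_S(X,Z)$ is the fiber of a map
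\[
\colim_{n\in(\Dinj)^{op}}\ \bigoplus_{\sharp J=n+1}\Pi_S(Z_J)
\xrightarrow{\ \partial\ }
\lim_{m\in\Dinj}\ \bigoplus_{\sharp K=m+1}\Pi_S(Z_K,N_K).
\]
The face maps are direct images and the coface maps are Gysin maps. In degree zero, $\partial$ is an intersection matrix with Euler classes on the diagonal. We reprove this result, with arbitrary twists, as Theorem \ref{thm:main}. We do not revisit its applications to surfaces.

The proof in \cite{DDO} first makes homotopy and cohomotopy into $\infty$-functors on schemes and applies them to an ordered \v Cech semi-simplicial scheme. It then proves a descent theorem for each of the two functors \cite[Theorem 3.2.3]{DDO}. That step takes place on a noetherian scheme. It reduces to fields through two conservativity theorems, one for stalks and one for costalks, and ends with a contracting homotopy. Finally, excision and an $\infty$-functor of Gysin maps identify the target of $\partial$ \cite[Propositions 2.7.2 and 3.3.9]{DDO}.

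Our proof stays in the single category $\T(X)$ of coefficients on $X$. It lifts the identity of characteristic functions
\[
1-\chi_Z=\prod_{i\in I}(1-\chi_{Z_i}).
\]
For $W\subset X$ closed, let $A_W$ be the direct image of the unit $\un_W$. The tensor product of the arrows $\un_X\to A_{Z_i}$ is a cube with vertices $A_{Z_J}$. It is coherent because $\otimes$ is a functor. Its total fiber is the tensor product of the fibers of these arrows, which is the extension by zero of $\un_{X-Z}$. Hence
\[
A_Z\simeq\lim_{\varnothing\neq J\subset I}A_{Z_J}.
\]
The exact functors $\uHom(-,E)$ and $-\otimes E$, for a suitable $E$, turn this one finite limit into the source and the target of $\partial$. The \v Cech scheme, the two descent arguments and the $\infty$-functors on schemes are no longer needed, and neither is the noetherian hypothesis.

What remains is to recognize the Gysin maps and the Euler classes. Here we follow \cite{DDO}: we transport restriction maps along purity isomorphisms, and we use the associativity and self-intersection formulas of D\'eglise, Jin and Khan \cite{DJK}. No result of \cite{DDO} enters the proof.

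The ingredients have a long history. Tensor idempotents and their Mayer--Vietoris triangles are studied by Balmer and Favi \cite{BF}. Our cube is an analog of the stable Koszul complex, which computes both local cohomology and local homology \cite{GM}. The formula for the total fiber of a tensor product of arrows is standard; see \cite[\S5.2]{HP}, and \cite[Appendix A]{BPO} and \cite{AHI} for total cofibers in motivic settings. Resolutions by closed strata are also well known. Dupont and Juteau \cite{DJ} construct them for general stratifications in \'etale motives, and obtain a dual version from Verdier duality. Coherent Gysin functoriality is studied for its own sake in \cite{DFJ}. Our contribution is the derivation of both halves of the theorem from one cube.

\subsection{The formalism in use}\label{sec:formalism}

Schemes are quasi-compact and quasi-separated, separated morphisms are of finite type, and closed subschemes have quasi-compact complement. We fix a motivic $\infty$-category $\T$, such as $\mathrm{SH}$. We need the following parts of the six functor formalism \cite{Ayo}, \cite[Theorem 2.4.50]{CD}, \cite{Kha}.

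\begin{enumerate}
\item[(F1)] Each $\T(X)$ is a stable closed symmetric monoidal $\infty$-category. There are adjunctions $(f^*,f_*)$ and, for $f$ separated, $(f_!,f^!)$, compatible with composition. The functor $f^*$ is monoidal. One has $f_!=f_*$ for $f$ proper and $f^!=f^*$ for $f$ \'etale.
\item[(F2)] The functor $f_!$ commutes with base change, and $f_!(M\otimes f^*E)\simeq f_!M\otimes E$.
\item[(F3)] For a closed immersion $\iota$ with open complement $\kappa$, the functor $\iota_*$ is fully faithful, and there are fiber sequences
\[
\kappa_!\kappa^*\to\Id\to\iota_*\iota^*,\qquad \iota_*\iota^!\to\Id\to\kappa_*\kappa^*.
\]
\item[(F4)] A virtual vector bundle $w$ has an invertible Thom object $\Th(w)$, compatible with pullback, and $\Th(w+w')\simeq\Th(w)\otimes\Th(w')$.
\end{enumerate}

By (F2) and (F4), the four functors, their units and their counits commute with twisting by a Thom object from the base. We often omit pullbacks of virtual bundles from the notation. In a tensor product of maps, an object stands for its identity. As usual, we describe a diagram through given isomorphisms of its vertices, transporting the edges along them.

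\subsection{Cubes and semi-simplicial diagrams}

Let $I$ be a finite totally ordered set, $\cP=(\Delta^1)^I$ its poset of subsets, and $\cP_0=\cP-\{\varnothing\}$. Let $\C$ be a stable $\infty$-category. The nerve of $\cP_0$ is finite, so exact functors preserve limits and colimits indexed by $\cP_0$ or its opposite.

\begin{lm}\label{lm:cube}
Suppose that $\C$ has a symmetric monoidal structure which is exact in each variable. Given fiber sequences $B_i\to\un\to A_i$ for $i\in I$, form the cube
\[
A\colon(\Delta^1)^I\xrightarrow{\ \prod_i(\un\to A_i)\ }\C^I\xrightarrow{\ \otimes\ }\C,
\qquad A(J)=\bigotimes_{j\in J}A_j.
\]
Then $\bigotimes_{i\in I}B_i\to\un\to\lim_{J\in\cP_0}A(J)$ is a fiber sequence.
\end{lm}

\begin{proof}
The fiber of the second map is, by definition, the total fiber of the cube. A total fiber, with its map to the initial vertex, can be computed by taking fibers in one direction at a time \cite[Corollary 2.2]{AB}. By exactness of $\otimes$, taking fibers in direction $i$ replaces the factor $\un\to A_i$ by $B_i$.
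\end{proof}

The next lemma only changes the indexing. Here $\Dinj$ is the category of the ordered sets $[n]$, $n\geq0$, and increasing injections.

\begin{lm}\label{lm:index}
A diagram $F\colon\cP_0\to\C$ determines a semi-cosimplicial object
\[
[n]\longmapsto\bigoplus_{\sharp J=n+1}F(J)
\]
with the same limit. For $K=\{i_0<\dots<i_n\}$, the $K$-component of its $k$-th coface is the map $F(K-\{i_k\})\to F(K)$. Dually, a diagram $\cP_0^{op}\to\C$ determines a semi-simplicial object with the same colimit.
\end{lm}

\begin{proof}
Take the right Kan extension along the functor $\cP_0\to\Dinj$ that regards a subset as an ordered set. This does not change the limit. Its value at $[n]$ is the limit of $F(K)$ over the increasing injections $[n]\to K$, that is, over the pairs $J\subset K$ with $\sharp J=n+1$. This indexing category has one component for each $J$, with initial object $J\subset J$. Restriction along the $k$-th coface sends $K\subset K$ to $K-\{i_k\}\subset K$. This gives the terms and the cofaces.
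\end{proof}

\section{Complements on purity}

\subsection{Homotopy types and closed pairs}

\begin{num}\label{num:htp}
For a separated morphism $p\colon Y\to S$ and a virtual bundle $w$ on $Y$, put
\[
D_Y=p^!\un_S,\qquad \Pi_S(Y,w)=p_!\big(\Th(w)\otimes D_Y\big).
\]
A morphism $g\colon Y'\to Y$ of separated $S$-schemes satisfies $g^!(\Th(w)\otimes D_Y)\simeq\Th(w)\otimes D_{Y'}$. The counit $g_!g^!\to\Id$ therefore induces the \emph{direct image} $g_*\colon\Pi_S(Y',w)\to\Pi_S(Y,w)$.
\end{num}

\begin{df}[{\cite[\S4.1]{DDO}}]
A \emph{closed $S$-pair} $(X,Z)$ consists of a separated morphism $f\colon X\to S$ and a closed immersion $\iota\colon Z\to X$. For a virtual bundle $v$ on $X$, let $\Pi_S(X/X-Z,v)$ be the cofiber of $\Pi_S(X-Z,v)\to\Pi_S(X,v)$. The \emph{punctured tubular neighborhood} $\TN_S(X,Z,v)$ is the fiber of the composite
\[
\Pi_S(Z,v)\to\Pi_S(X,v)\to\Pi_S(X/X-Z,v).
\]
\end{df}

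By (F3), this composite is obtained by applying $f_!$ to
\begin{equation}\label{eq:beta}
\iota_*\iota^!E\longrightarrow E\longrightarrow\iota_*\iota^*E,\qquad E=\Th(v)\otimes D_X.
\end{equation}

\subsection{Fundamental classes and Gysin maps}

\begin{num}\label{num:DJK}
A smoothable lci morphism $g\colon Y'\to Y$ has a virtual tangent bundle $\tau_g$ and a \emph{fundamental class} $\eta_g\colon\Th(\tau_g)\to g^!\un_Y$ \cite[Theorem 3.3.2 and 4.3.4]{DJK}. Let $\mathrm{tr}_g\colon g_!\Th(\tau_g)\to\un_Y$ be its adjoint. The \emph{purity transformation}
\[
\pur_g(M)\colon\Th(\tau_g)\otimes g^*M\longrightarrow g^!M
\]
is adjoint to $\mathrm{tr}_g\otimes M$ under the projection formula. For $g$ \'etale it is the identification $g^*=g^!$. For a regular closed immersion with normal bundle $N$ one has $\tau_g=-N$. We use two formulas.

\begin{enumerate}
\item[(P1)] \emph{Associativity} \cite[Theorem 3.3.2 and \S4.3]{DJK}. If $g$, $h$ and $hg$ are smoothable lci, then $\tau_{hg}\simeq\tau_g+g^*\tau_h$ and
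\[
\pur_{hg}(M)=\pur_g(h^!M)\circ\big(\Th(\tau_g)\otimes g^*\pur_h(M)\big).
\]
\item[(P2)] \emph{Self-intersection} \cite[Example 3.2.9(ii)]{DJK}. Let $\nu$ be a regular closed immersion with normal bundle $N$. Let $b\colon\nu^!\simeq\nu^*\nu_*\nu^!\to\nu^*$ be induced by the counit. Then $\Th(N)\otimes(b\circ\eta_\nu)$ is the Euler class $e(N)\colon\un\to\Th(N)$, the map induced by the zero section.
\end{enumerate}

Following \cite{DDO}, we call $p\colon Y\to S$ \emph{h-smooth} if it is smoothable lci and $\eta_p$ is invertible. We then write $\eta_Y\colon\Th(\tau_Y)\xrightarrow{\sim}D_Y$. Smooth morphisms are h-smooth.
\end{num}

\begin{num}\label{num:gysin}
Let $\nu\colon W\to Y$ be a closed immersion of separated $S$-schemes, with structure maps $q$ and $p$. Assume that $W$ is h-smooth and has an h-smooth Nisnevich neighborhood $u\colon V\to Y$. Write $\nu=u\nu'$. The \emph{virtual normal bundle} $N_\nu$ is defined by $N_\nu+\tau_W\simeq\nu'^*\tau_V$. Since $u^*D_Y=D_V$, we have an isomorphism
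\[
\pi_\nu\colon\ \nu^*D_Y=\nu'^*D_V
\xrightarrow{\ \nu'^*\eta_V^{-1}\ }\Th(N_\nu)\otimes\Th(\tau_W)
\xrightarrow{\ \Th(N_\nu)\otimes\eta_W\ }\Th(N_\nu)\otimes D_W.
\]
It does not depend on $V$: two neighborhoods are dominated by their fiber product, and (P1) applies to the \'etale projections. The \emph{Gysin map} is the unit of $(\nu^*,\nu_*)$ followed by $\pi_\nu$:
\[
\nu^!\colon\ \Pi_S(Y,w)\longrightarrow q_!\big(\Th(w)\otimes\nu^*D_Y\big)\xrightarrow{\ \sim\ }\Pi_S(W,w+N_\nu).
\]
For $Y$ h-smooth, this is the map used in \cite[\S2.7]{DDO}.

If $\mu\colon W'\to W$ is a further closed immersion with $W'$ h-smooth, then $N_{\nu\mu}\simeq\mu^*N_\nu+N_\mu$ and
\begin{equation}\label{eq:trans}
\pi_{\nu\mu}=\big(\Th(N_\nu)\otimes\pi_\mu\big)\circ\mu^*\pi_\nu,
\end{equation}
because $\mu^*\eta_W$ and its inverse cancel on the right-hand side.
\end{num}

\begin{lm}\label{lm:regular}
In the situation of \ref{num:gysin}, suppose that $\nu$ is regular with normal bundle $N$.
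\begin{enumerate}
\item One has $N_\nu\simeq N$ and $\pi_\nu=\Th(N)\otimes\pur_\nu(D_Y)$. Thus $\nu^!$ is the Gysin map defined by the fundamental class of $\nu$.
\item The composite $\Pi_S(W,w)\xrightarrow{\nu_*}\Pi_S(Y,w)\xrightarrow{\nu^!}\Pi_S(W,w+N)$ equals $q_!\big(\Th(w)\otimes e(N)\otimes D_W\big)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The immersion $\nu'$ is an \'etale base change of $\nu$, so it is regular with normal bundle $N$. For $W\to V\to S$, (P1) gives $\tau_W\simeq-N+\nu'^*\tau_V$ and
\[
\eta_W=\pur_{\nu'}(D_V)\circ\big(\Th(-N)\otimes\nu'^*\eta_V\big).
\]
This says that $\pi_\nu=\Th(N)\otimes\pur_{\nu'}(D_V)$. For $W\to V\to Y$, (P1) gives $\pur_{\nu'}(D_V)=\pur_\nu(D_Y)$.

(2) Write $L=\Th(N)$, $e=e(N)$ and $\pi=\pi_\nu$. The composite of the counit and the unit $\nu_*\nu^!\to\Id\to\nu_*\nu^*$ is $\nu_*b$. So we must show that $\pi\circ b=e\otimes D_W$ as maps $D_W\to L\otimes D_W$.

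By the definition of $\pur_\nu$,
\[
b\circ\pur_\nu(D_Y)=\nu^*(\mathrm{tr}_\nu\otimes D_Y)=(b\circ\eta_\nu)\otimes\nu^*D_Y.
\]
Together with (1) and (P2), this gives $(L\otimes b)\circ\pi=e\otimes\nu^*D_Y$. Hence
\[
\big(L\otimes(\pi\circ b)\big)\circ\pi=(L\otimes\pi)\circ(e\otimes\nu^*D_Y)=(e\otimes L\otimes D_W)\circ\pi.
\]
The maps $e\otimes L$ and $L\otimes e$ are induced by the two inclusions $N\to N\oplus N$. They agree, since the $\mathbf A^1$-homotopy $x\mapsto(tx,(1-t)x)$ between these inclusions preserves the complements of the zero sections. We conclude by cancelling the isomorphism $\pi$ and the invertible object $L$.
\end{proof}

\section{Canonical resolutions of closed covers}

No smoothness assumption is made in this section.

\subsection{The idempotents of a closed subscheme}

For a closed immersion $\iota\colon W\to X$ with open complement $\kappa$, put $A_W=\iota_*\un_W$ and $B_W=\kappa_!\un_{X-W}$. By (F3) there is a fiber sequence
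\[
B_W\longrightarrow\un_X\longrightarrow A_W.
\]
In particular, $\un_X\to A_W$ depends only on the closed subset underlying $W$.

\begin{lm}\label{lm:idem}
Let $W$ and $W'$ be closed subschemes of $X$, and let $E\in\T(X)$.
\begin{enumerate}
\item One has $A_W\otimes E\simeq\iota_*\iota^*E$ under $E$, and $\uHom(A_W,E)\simeq\iota_*\iota^!E$ over $E$.
\item One has $A_W\otimes A_{W'}\simeq A_{W\cap W'}$ under $\un_X$, and $B_W\otimes B_{W'}\simeq B_{W\cup W'}$ over $\un_X$.
\item If $W'\subset W$, the space of maps $A_W\otimes E\to A_{W'}\otimes E$ under $E$ is contractible. So is the space of maps $\uHom(A_{W'},E)\to\uHom(A_W,E)$ over $E$.
\end{enumerate}
\end{lm}

\begin{proof}
The first isomorphism in (1) is the projection formula, and the second follows by passing to right adjoints. For (2), the projection formula gives $A_W\otimes A_{W'}\simeq\iota_*\iota^*\iota'_*\un$ and $B_W\otimes B_{W'}\simeq\kappa_!\kappa^*\kappa'_!\un$, and we apply base change. For (3), full faithfulness of $\iota_*$ shows that the unit and the counit induce equivalences
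\[
\Map(\iota_*\iota^*E,\iota_*M)\simeq\Map(E,\iota_*M),\qquad
\Map(\iota_*M,\iota_*\iota^!E)\simeq\Map(\iota_*M,E)
\]
for all $M\in\T(W)$. By (1), both $A_{W'}\otimes E$ and $\uHom(A_{W'},E)$ have the form $\iota_*M$. The two spaces in question are thus fibers of these equivalences.
\end{proof}

\subsection{Inclusion and exclusion}

\begin{num}\label{num:cover}
Let $\iota\colon Z\to X$ be a closed immersion, and let $(Z_i)_{i\in I}$ be a finite, totally ordered closed cover of $Z$, for instance by its irreducible components. For $\varnothing\neq J\subset I$, let $Z_J$ be the intersection of the $Z_j$, $j\in J$, with its reduced structure. We denote the closed immersions by
\[
\iota_J\colon Z_J\to X,\qquad \nu_K^J\colon Z_K\to Z_J\quad(J\subset K).
\]
Let $A\colon\cP\to\T(X)$ be the tensor product of the arrows $\un_X\to A_{Z_i}$, as in Lemma \ref{lm:cube}.
\end{num}

\begin{prop}\label{prop:key}
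For every $E\in\T(X)$, the sequence $\iota_*\iota^!E\to E\to\iota_*\iota^*E$ is canonically isomorphic to
\[
\colim_{J\in\cP_0^{op}}\uHom(A(J),E)\longrightarrow E\longrightarrow\lim_{J\in\cP_0}A(J)\otimes E.
\]
The vertices of these diagrams are $\iota_{J*}\iota_J^!E$ and $\iota_{J*}\iota_J^*E$. Their edges are induced by the counits and the units of the immersions $\nu_K^J$, and the maps to and from $E$ by those of the immersions $\iota_J$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:cube}, the fiber of $\un_X\to\lim_{\cP_0}A$ is $\bigotimes_iB_{Z_i}$. By Lemma \ref{lm:idem}(2), this is $B_Z$, as an object over $\un_X$. Taking cofibers, we get
\begin{equation}\label{eq:key}
A_Z\simeq\lim_{J\in\cP_0}A(J)\qquad\text{under }\un_X.
\end{equation}
Apply the exact functors $\uHom(-,E)$ and $-\otimes E$ to this finite limit, and use Lemma \ref{lm:idem}(1). This proves the first claim.

Lemma \ref{lm:idem}(2) gives $A(J)\simeq A_{Z_J}$ under $\un_X$. Lemma \ref{lm:idem}(1) then identifies the vertices and their maps to and from $E$. Each edge is a map over, respectively under, $E$. So is the map induced by the counit, respectively the unit, of $\nu_K^J$. The two agree by Lemma \ref{lm:idem}(3).
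\end{proof}

\begin{rem}\label{rem:unique}
There is no choice in the higher coherences. Consider two diagrams $\cP_0\to\T(X)_{E/}$ with vertices $E\to\iota_{J*}\iota_J^*E$. The space of natural transformations between them is a limit, over the inclusions $J\subset K$, of the contractible spaces of Lemma \ref{lm:idem}(3). So the diagrams are isomorphic in an essentially unique way. The same holds over $E$. In particular, after the reindexing of Lemma \ref{lm:index}, our diagrams agree with the ordered \v Cech diagrams of \cite[\S3]{DDO}.
\end{rem}

\section{Punctured tubular neighborhoods and the type at infinity}

\subsection{The computation for h-smooth crossings}

\begin{num}\label{num:hyp}
Let $(X,Z)$ be a closed $S$-pair with a cover as in \ref{num:cover}. We assume that
\begin{enumerate}
\item[(a)] $Z$ has \emph{h-smooth crossings}: every $p_J\colon Z_J\to S$ is h-smooth;
\item[(b)] $X$ is h-smooth over $S$ in a Nisnevich neighborhood $V$ of $Z$.
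\end{enumerate}
These conditions make $Z_J\to V\to X$ finitely presented, so the complements $X-Z_J$ are automatically quasi-compact. The construction of \ref{num:gysin} applies to all the $\iota_J$ and $\nu_K^J$. We write $N_J=N_{\iota_J}$ and $\tau_J=\tau_{Z_J}$, and $v_J$ for the restriction to $Z_J$ of a virtual bundle $v$ on $X$.

In the setting of \cite[3.3.8]{DDO}, the immersions $\iota_J$ are regular. Then $N_J$ is the usual normal bundle, by Lemma \ref{lm:regular}(1). We need regularity only in order to speak of Euler classes.
\end{num}

\begin{thm}[{\cite[Theorem 4.2.1]{DDO}}]\label{thm:main}
Under the assumptions of \ref{num:hyp}, for every virtual vector bundle $v$ on $X$, the object $\TN_S(X,Z,v)$ is canonically isomorphic to the fiber of a map
\[
\colim_{n\in(\Dinj)^{op}}\Bigg(\bigoplus_{\sharp J=n+1}\Pi_S(Z_J,v_J)\Bigg)
\xrightarrow{\ \partial\ }
\lim_{m\in\Dinj}\Bigg(\bigoplus_{\sharp K=m+1}\Pi_S(Z_K,v_K+N_K)\Bigg)
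\]
with the following properties.
\begin{enumerate}
\item The $k$-th face map in the source and the $k$-th coface map in the target are
\[
\sum(\nu_K^J)_*\qquad\text{and}\qquad\sum(\nu_K^J)^!,
\]
where the sums run over the subsets $K=\{i_0<\dots<i_n\}$ of $I$, with $J=K-\{i_k\}$.
\item For all nonempty $J,K\subset I$, the map $\Pi_S(Z_J,v_J)\to\Pi_S(Z_K,v_K+N_K)$ induced by $\partial$ is $\iota_K^!\iota_{J*}$. In particular, the map between the terms of degree zero is the matrix
\[
\partial_0^0=\big(\delta_{ij}=\iota_j^!\iota_{i*}\big)_{i,j\in I}\colon\
\bigoplus_{i\in I}\Pi_S(Z_i,v_i)\longrightarrow\bigoplus_{j\in I}\Pi_S(Z_j,v_j+N_j).
\]
\item If $\iota_i$ is regular, with normal bundle $N_i$, then $\delta_{ii}=p_{i!}\big(e(N_i)\otimes\Th(\tau_i+v_i)\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $E=\Th(v)\otimes D_X$ and apply the exact functor $f_!$ to Proposition \ref{prop:key}. By \eqref{eq:beta}, $\TN_S(X,Z,v)$ is the fiber of the composite
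\begin{equation}\label{eq:partial}
\partial\colon\ \colim_{J\in\cP_0^{op}}p_{J!}\iota_J^!E\longrightarrow\Pi_S(X,v)\longrightarrow\lim_{K\in\cP_0}p_{K!}\iota_K^*E.
\end{equation}

On the left, the vertices are the $\Pi_S(Z_J,v_J)$. The edges and the maps to $\Pi_S(X,v)$ come from counits, so they are the direct images of \ref{num:htp}.

On the right, $\pi_{\iota_K}$ identifies the vertex at $K$ with $\Pi_S(Z_K,v_K+N_K)$. The map from $\Pi_S(X,v)$ to this vertex is then $\iota_K^!$ by definition. The edge for $J\subset K$ comes from the unit of $\mu=\nu_K^J$. By naturality of the unit, after our identifications it becomes the unit of $\mu$ followed by the twist by $v$ of
\[
\pi_{\iota_K}\circ(\mu^*\pi_{\iota_J})^{-1}=\Th(N_J)\otimes\pi_\mu,
\]
where the equality is \eqref{eq:trans}. This is the Gysin map $\mu^!\colon\Pi_S(Z_J,v_J+N_J)\to\Pi_S(Z_K,v_K+N_K)$.

Lemma \ref{lm:index} now puts \eqref{eq:partial} in the stated form and gives (1). Assertion (2) is the factorization of $\partial$ through $\Pi_S(X,v)$. Assertion (3) is Lemma \ref{lm:regular}(2), written using $D_{Z_i}\simeq\Th(\tau_i)$.
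\end{proof}

\subsection{The stable homotopy type at infinity}

For a separated morphism $g\colon U\to S$, the \emph{homotopy type at infinity} $\Pi_S^\infty(U)$ is the fiber of the map $g_!D_U\to g_*D_U$ that forgets supports. For completeness, we deduce the form of the theorem announced in the introduction of \cite{DDO}.

\begin{cor}
Under the assumptions of \ref{num:hyp}, suppose that $X$ is proper over $S$. Then $\Pi_S^\infty(X-Z)$ is the fiber of the map $\partial$ of Theorem \ref{thm:main} for $v=0$.
\end{cor}

\begin{proof}
Let $\kappa\colon X-Z\to X$ be the open immersion. As $f_!=f_*$, the objects $\Pi_S^\infty(X-Z)$ and $\TN_S(X,Z)$ are the images under $f_!$ of the fibers of the composites
\[
\kappa_!\kappa^*D_X\to D_X\to\kappa_*\kappa^*D_X
\qquad\text{and}\qquad
\iota_*\iota^!D_X\to D_X\to\iota_*\iota^*D_X.
\]
By (F3), both fibers are the fiber product of $\kappa_!\kappa^*D_X$ and $\iota_*\iota^!D_X$ over $D_X$. Hence $\Pi_S^\infty(X-Z)\simeq\TN_S(X,Z)$, and Theorem \ref{thm:main} applies.
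\end{proof}

\begin{thebibliography}{99}

\bibitem{AHI} T.~Annala, M.~Hoyois and R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, arXiv:2303.02051.

\bibitem{AB} O.~Antol\'{\i}n-Camarena and T.~Barthel, \emph{Chromatic fracture cubes}, arXiv:1410.7271.

\bibitem{Ayo} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I, II}, Ast\'erisque 314, 315 (2007).

\bibitem{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. 102 (2011), 1161--1185.

\bibitem{BPO} F.~Binda, D.~Park and P.~A.~{\O}stv{\ae}r, \emph{Logarithmic motivic homotopy theory}, arXiv:2303.02729.

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem{DFJ} F.~D\'eglise, N.~Feld and F.~Jin, \emph{Homotopy coherent Gysin functoriality}, arXiv:2605.01855.

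\bibitem{DJK} F.~D\'eglise, F.~Jin and A.~A.~Khan, \emph{Fundamental classes in motivic homotopy theory}, J. Eur. Math. Soc. 23 (2021), 3935--3993.

\bibitem{DDO} A.~Dubouloz, F.~D\'eglise and P.~A.~{\O}stv{\ae}r, \emph{Punctured tubular neighborhoods and stable homotopy at infinity}, arXiv:2206.01564.

\bibitem{DJ} C.~Dupont and D.~Juteau, \emph{The localization spectral sequence in the motivic setting}, arXiv:2003.04217.

\bibitem{GM} J.~P.~C.~Greenlees and J.~P.~May, \emph{Derived functors of $I$-adic completion and local homology}, J. Algebra 149 (1992), 438--453.

\bibitem{HP} J.~Hornbostel and D.~Park, \emph{Real topological Hochschild homology of schemes}, arXiv:2209.12796.

\bibitem{Kha} A.~A.~Khan, \emph{Motivic homotopy theory in derived algebraic geometry}, Ph.D. thesis, Universit\"at Duisburg-Essen, 2016.

\bibitem{Lev} M.~Levine, \emph{Motivic tubular neighborhoods}, Doc. Math. 12 (2007), 71--146.

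\bibitem{Mum} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.

\bibitem{Wil} J.~Wildeshaus, \emph{The boundary motive: definition and basic properties}, Compos. Math. 142 (2006), 631--656.

\end{thebibliography}

\end{document}
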